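\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\BS}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{On 3-connected Cayley graphs and actions on planar surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos proved that a finitely generated group acts faithfully and properly discontinuously on a planar surface if and only if it has a covariantly planar Cayley graph, and that all faces can then be made finite if loops and parallel edges are allowed. We prove this without finite generation.

We then show that every infinite group with such an action without reflections, in particular every infinite Kleinian function group, has a simple 3-connected planar Cayley graph. If the group is finitely generated, all faces can in addition be bounded by cycles. Both statements fail for some reflection groups, which answers a question of Georgakopoulos in the negative.
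\end{abstract}

\section{Introduction}

The connection between groups acting on the sphere and planar Cayley graphs goes back to Maschke \cite{Maschke}, who treated finite groups. Among infinite groups the central examples are the \emph{function groups}, that is, the Kleinian groups that preserve a component of their domain of discontinuity. Levinson \& Maskit \cite{LM} characterised the finitely generated ones by their Cayley graphs. See \cite{Bowditch,MaskitBook} for their classification, \cite{Haas,Hidalgo} for their orientation-reversing analogues, and \cite{Droms,Dunwoody,GH} for finitely generated groups with planar Cayley graphs.

Call a faithful, properly discontinuous action by homeomorphisms on a connected open subset of $\BS^2$ a \emph{planar action}. The main theorem of Georgakopoulos \cite{G} says that conditions \ref{A}--\ref{C} below are equivalent for finitely generated groups, and that the action can then be chosen co-compact. That paper suggests that finite generation should be unnecessary, and it asks whether loops and parallel edges can be avoided in \ref{C} \cite[Problem~7.1]{G}. We settle both questions.

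\begin{theorem}\label{tfae}
The following are equivalent for every countable group $\Gamma$:
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $\Gamma$ has a planar action;
\item\label{B} some Cayley graph of $\Gamma$ embeds covariantly in $\BS^2$;
\item\label{C} some Cayley multi-graph of $\Gamma$ embeds covariantly in $\BS^2$ so that both sides of every edge lie on closed facial walks.
\end{enumerate}
\end{theorem}

An embedding is \emph{covariant} if each element of $\Gamma$ either preserves the cyclic order of the edges at all vertices, or reverses it at all vertices. Only countable groups have planar actions, and only finitely generated groups have co-compact ones, so the co-compactness statement of \cite{G} cannot be extended.

Our main result replaces the multi-graph in \ref{C} by a simple 3-connected graph. Every embedding of such a graph is covariant by Whitney's theorem, so the action can be recovered from the abstract graph. A \emph{reflection} is an orientation-reversing element with a fixed point.

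\begin{theorem}\label{main}
The following are equivalent for every countably infinite group $\Gamma$:
\begin{enumerate}[label=(\alph*)]
\item\label{a} $\Gamma$ has a planar action without reflections;
\item\label{b} $\Gamma$ has a simple, 3-connected, planar Cayley graph $G$, no edge of which is inverted by an orientation-reversing element.
\end{enumerate}
If the action in \ref{a} preserves orientation, then $G$ can be chosen so that $\Gamma$ preserves its orientation. If $\Gamma$ is generated by $r<\infty$ elements, then $G$ can in addition be chosen to have degree at most $12r-6$, with every face bounded either by a triangle or by a cycle whose vertices form an orbit of a finite cyclic subgroup.
\end{theorem}

\begin{corollary}\label{cor}
Let $\Gamma$ be a countably infinite group.
\begin{enumerate}[label=(\roman*)]
\item $\Gamma$ is isomorphic to a function group if and only if it has a simple 3-connected plane Cayley graph with the same cyclic order of labels at every vertex.
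\item If $\Gamma$ has no involutions, then it has a planar action if and only if it has a 3-connected planar Cayley graph.
\item If $\Gamma$ is finitely generated and torsion-free, then it has a planar action if and only if one of its simple Cayley graphs triangulates a planar surface.
\end{enumerate}
\end{corollary}

Apart from \cite{G}, the closest earlier work is that of Dunwoody \cite{Dunwoody}. He describes the groups acting with finite quotient on 3-connected locally finite planar graphs, and constructs planar Cayley graphs for the groups in his description. Those Cayley graphs are lifts of a standard rose, and need not be simple or 3-connected.

The hypothesis on reflections in Theorem~\ref{main} cannot be dropped.

\begin{theorem}\label{counter}
Let $k\ge2$ and $\Gamma_k=\Z_2\times(V_1*\dots*V_k)$, where $V_i\cong\Z_2\times\Z_2$. Then $\Gamma_k$ has a planar action, but no 3-connected planar Cayley graph. If a locally finite Cayley multi-graph of $\Gamma_k$ has a covariant embedding with no infinite facial path, then it has $k$ mutually parallel edges.
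\end{theorem}

Thus the answer to \cite[Problem~7.1]{G} is positive for infinite groups acting without reflections, but negative in general, even if edges of bounded multiplicity are allowed. One combination of Theorems~\ref{tfae} and~\ref{main} remains open.

\begin{problem}
If $\Gamma$ is not finitely generated, can the graph in Theorem~\ref{main} be chosen so that both sides of every edge lie on closed facial walks?
\end{problem}

Theorem~\ref{tfae} is proved in Section~\ref{sec back}, Theorem~\ref{main} in Sections~\ref{sec sketch}--\ref{sec proof}, and Theorem~\ref{counter} in Section~\ref{sec refl}.

\subsection{Proof ideas}

Like \cite{G}, we produce Cayley graphs by Babai's contraction \cite{Babai}. We apply it to the dual of an invariant triangulation, so no generating set has to be drawn in advance. In the other direction we thicken the graph into a surface. This proves Theorem~\ref{tfae}.

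Theorem~\ref{main} is modelled on the fact that a finite maximal planar graph is a 3-connected triangulation. We fix a finitely generated subgroup $H\le\Gamma$ and draw as many generators of $H$ as possible, allowing the surface to vary. Bers' area inequality shows that there is a maximum. The classical argument adds a diagonal across any corner at which the graph can be separated. This fails when the diagonal crosses its own translates, which happens along faces that repeat a single generator. There we attach a band to the surface and obtain new generators by Dehn twists. The only exception is a face whose quotient is a M\"obius band, and we remove it by turning over infinitely many parts of the graph at once.

Involutions need separate treatment, since an arc joining two vertices exchanged by an involution comes with a parallel translate. We exchange such pairs for diagonals where possible. If $\Gamma$ is not finitely generated, we route the remaining ones through the parts of the surface that carry infinitely many generators.

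\section{Definitions}

\subsection{Cayley graphs}

All groups are countable. A \emph{$\Gamma$-graph} is a multi-graph with vertex set $\Gamma$, together with an action of $\Gamma$ by automorphisms that is left multiplication on the vertices. A \emph{dart} is an edge with a direction. The \emph{label} of a dart from $x$ to $y$ is $x^{-1}y$. An element \emph{inverts} an edge if it exchanges its two darts.

A $\Gamma$-graph is \emph{reduced} if it has no loops and any two parallel edges lie in the same orbit. We can reduce any $\Gamma$-graph, without changing adjacency between distinct vertices, by deleting orbits of edges. In a reduced $\Gamma$-graph, adjacent vertices $x,y$ are joined by one edge unless $g=yx^{-1}$ is an involution. In that case they are joined either by one edge inverted by $g$, or by two edges $e,ge$, which we call a \emph{double}. Edges not in a double are \emph{single}, and the graph is \emph{simple} if all edges are single. The \emph{valency} is the number of neighbours of a vertex.

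A \emph{Cayley multi-graph} is a connected $\Gamma$-graph, and a \emph{Cayley graph} is a reduced Cayley multi-graph. Thus both usual conventions for involutions are allowed.

\subsection{Covariant embeddings}

An \emph{embedding} of a graph is a continuous injection of its 1-complex into a surface. A \emph{rotation} consists of a cyclic order on the darts leaving each vertex. We encode it as a function $\rho$ with values $\pm1$ on the ordered triples $\tau$ of distinct darts leaving a common vertex. An embedding in an oriented surface induces a rotation. A rotation is \emph{planar} if its restriction to each finite subgraph is induced by an embedding in $\BS^2$.

A rotation of a $\Gamma$-graph is \emph{covariant}, with \emph{character} a homomorphism $\eps\colon\Gamma\to\{\pm1\}$, if $\rho(g\tau)=\eps(g)\rho(\tau)$ for all $g$ and $\tau$. This is the notion called consistency in \cite{GH}. In \cite{G} covariance is expressed in terms of facial paths, which is unsuitable for infinite degrees because a cyclic order may be dense.

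A \emph{corner} $(a,x,b)$ consists of two consecutive darts at $x$, leading to $a$ and $b$. Following a side of an edge through successive corners gives a \emph{facial walk}. A rotation \emph{has finite faces} if both sides of every edge lie on closed facial walks.

\subsection{Drawings}

Given a planar action of $\Gamma$ on $X$, a $\Gamma$-graph is \emph{drawn} in $X$ if it has finitely many orbits of edges and is embedded in $X$ equivariantly and piecewise linearly. Every cycle of such a graph divides $X$ into two \emph{sides}.

\section{Preliminaries}

\subsection{Surfaces and planar graphs}

An orientable surface of genus zero embeds in $\BS^2$, and its Freudenthal compactification is a sphere \cite{Richards}, \cite[Corollary~6.2]{G}. Every finite group of homeomorphisms of $\BS^2$ is conjugate to a subgroup of $O(3)$, see \cite{Kolev}. The quotient of a planar action is an orbifold. Hence the action preserves a triangulation, and its orientation-preserving subgroup preserves a complex structure. By Whitney's theorem \cite{Whitney,Imrich}, a simple 3-connected graph has at most one planar rotation up to reversing it everywhere.

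We will use the following form of the co-compactness result of \cite{G}.

\begin{theorem}[{\cite[Corollary~5.4 and Lemma~5.6]{G}}]\label{cocompact}
Let $G$ be a locally finite Cayley multi-graph of $\Gamma$ with a covariant embedding in $\BS^2$. Then $G$ can be drawn, with the same facial walks, in a surface on which $\Gamma$ has a co-compact planar action.
\end{theorem}

\subsection{Kleinian groups}

\begin{theorem}[Koebe, Maskit \cite{Maskit68}]\label{maskit}
Every planar Riemann surface is conformally equivalent to a domain in the Riemann sphere all of whose conformal automorphisms are M\"obius transformations.
\end{theorem}

\begin{theorem}[Bers \cite{Bers}]\label{bers}
If $K$ is a non-elementary Kleinian group with $r$ generators and domain of discontinuity $\Omega$, then the hyperbolic area of $\Omega/K$ is at most $4\pi(r-1)$.
\end{theorem}

By Theorem~\ref{maskit}, the orientation-preserving subgroup $\Gamma^+$ of any planar action of $\Gamma$ is isomorphic to a function group. Recall from \cite{MaskitBook} that elementary Kleinian groups are finitely generated and virtually abelian, that centralisers of non-trivial elements are elementary, and that non-elementary groups contain free groups of rank 2. We obtain:

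\begin{corollary}\label{elementary}
Let $\Gamma$ have a planar action. If $\Gamma$ is not finitely generated, then it contains a free group of rank 2. If $1\ne z\in\Gamma^+$, then every subgroup of $N(z):=\{g\in\Gamma\mid gzg^{-1}=z^{\pm1}\}$ is finitely generated.
\end{corollary}

\section{From Cayley graphs to actions and back}\label{sec back}

We start with the usual thickening of a graph into a surface, which needs no assumption on the degrees.

\begin{lemma}\label{ribbon}
Let $G$ be a Cayley multi-graph of $\Gamma$ with a planar covariant rotation of character $\eps$. Then $\Gamma$ has a planar action on a surface $X$, with orientation character $\eps$, and $G$ has an equivariant embedding in $X$ inducing the given rotation. A non-trivial element fixes a point of $X$ if and only if it inverts an edge of $G$. Any finitely many orbits of edges of $G$ are drawn in $X$.
\end{lemma}

\begin{proof}
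For a dart $d$ at the identity with label $s$, let $\bar d$ be the dart at the identity such that $s\bar d$ is the reverse of $d$. Choose open arcs $I_d$ of the unit circle, with disjoint closures, in the cyclic order of these darts. This can be done one dart at a time. Let $D$ be the union of the open unit disc and the arcs $I_d$. It is a surface whose boundary components are the $I_d$.

Give the tile $\{v\}\times D$ the standard orientation if $\eps(v)=1$, and the opposite one otherwise. Form $X$ from $\Gamma\times D$ by gluing each $\{v\}\times I_d$ to $\{vs\}\times I_{\bar d}$ along the affine map compatible with these orientations. Then $X$ is a connected oriented surface. The gluing map depends only on $d$, so $\Gamma$ acts faithfully on $X$ through the first coordinate. Every point has a neighbourhood meeting at most two tiles, so the action is properly discontinuous.

The radii to the midpoints of the arcs form a copy of $G$, and covariance ensures that it has the given rotation. A non-trivial element can fix a point only by exchanging the two tiles along a glued arc, that is, by inverting an edge. Finally, each compact subset of $X$ lies in the thickening of a finite subgraph of $G$. Hence $X$ has genus zero.
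\end{proof}

\begin{lemma}\label{extend}
Let $\Gamma$ have a planar action on $X$, and let $P$ be a $\Gamma$-graph drawn in $X$. Suppose that $P$ has no edges or that there are no reflections. Then $P$ is contained in a Cayley multi-graph $G$ with a planar covariant rotation that extends the rotation of $P$ and has finite faces.

Its character is the orientation character of $X$, and any finitely many orbits of edges of $G$ can be drawn in $X$. If the action is co-compact, then $G$ is locally finite.
\end{lemma}

\begin{proof}
Let $T_0$ be the graph dual to the barycentric subdivision of an invariant triangulation of $X$. Then $\Gamma$ acts freely on the vertices of $T_0$. If $P$ has no edges, move its vertices to an orbit of vertices of $T_0$ and put $T=T_0$. Otherwise take the triangulation so fine that every edge of $P$ crosses $T_0$, in general position, and let $T=P\cup T_0$ with the crossings as new vertices. In this case no non-trivial element fixes a point of $T_0$. So in both cases $T$ is connected and locally finite, it has finite faces, and $\Gamma$ acts freely on its vertices.

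Each edge of $P$ is a path in $T$. Mark one edge of each such path, invariantly, taking the middle one if the path is inverted. The unmarked edges of these paths project to a tree in $T/\Gamma$. Extend it to a spanning tree of $T/\Gamma$, ignoring inverted edges. The lifts of this spanning tree are disjoint trees, each containing exactly one vertex of $P$. As in \cite{Babai}, contracting them gives a Cayley multi-graph $G$, in which the marked edges form a copy of $P$.

Any three darts leaving one of these trees have a cyclic order around each finite subtree containing their initial vertices, and this order does not depend on the subtree. This defines a covariant rotation of $G$. Any finitely many orbits of edges of $G$ are already obtained by contracting the lifts of a finite subtree, which can be done within $X$. So they can be drawn in $X$, and the rotation is planar. A closed facial walk of $T$ through an uncontracted edge becomes a closed facial walk of $G$. If $X/\Gamma$ is compact, then $T/\Gamma$ is finite.
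\end{proof}

\begin{proof}[Proof of Theorem~\ref{tfae}]
For \ref{A}~$\to$~\ref{C}, apply Lemma~\ref{extend} to an orbit with trivial stabilisers, and embed the resulting graph using Lemma~\ref{ribbon}. For \ref{C}~$\to$~\ref{B}, reduce the multi-graph. The implication \ref{B}~$\to$~\ref{A} is Lemma~\ref{ribbon}.
\end{proof}

\section{Maximal sets of generators}\label{sec sketch}

From now until the end of Section~\ref{sec proof}, $\Gamma$ is an infinite group that has a planar action without reflections.

A Cayley multi-graph is \emph{admissible} if it is equipped with a planar covariant rotation such that $\eps(g)=1$ whenever $g$ inverts an edge. A \emph{sketch} is a reduced $\Gamma$-graph that can be drawn in some surface on which $\Gamma$ has a planar action without reflections. By Lemmas~\ref{ribbon} and~\ref{extend}, the sketches are exactly the $\Gamma$-graphs formed by finitely many orbits of edges of an admissible Cayley graph. The drawing is not part of the sketch.

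If the given action preserves orientation, we require in these definitions that $\eps$ be trivial and that the actions preserve orientation. The only construction below that changes $\eps$ is Lemma~\ref{turn}, and it will not be used in that case.

The \emph{group} of a sketch $P$ is the subgroup $H$ generated by its labels. We write $P^\circ$ for the component of $P$ with vertex set $H$. We call $H$ \emph{large} if it is infinite and neither cyclic nor dihedral. In that case $P$ has valency at least 3.

Suppose that $P$ is drawn in $X$ and that $H$ is infinite. A double $\{e,ge\}$ of $P^\circ$ is \emph{separating} if both its sides contain vertices in $H$. Otherwise exactly one side contains none, and we call that side a \emph{bigon}. The involution $g$ then preserves the bigon and rotates its boundary, so $\eps(g)=1$.

\begin{lemma}\label{bound}
If the group $H$ of a sketch $P$ is infinite and can be generated by $r$ elements, then $P$ has valency at most $12r-6$.
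\end{lemma}

\begin{proof}
Collapse each bigon of $P^\circ$ to a single edge. This gives an admissible Cayley graph of $H$ whose degree $d$ is at least the valency of $P$, and whose facial walks have length at least 3. Let $\ell_1,\dots,\ell_d\le\infty$ be the lengths of the facial walks through the corners at the identity, and put
\[
\chi=1-\frac d2+\sum_i\frac1{\ell_i}\le1-\frac d6 .
\]
We may assume $\chi<0$, as otherwise $d\le6$.

Let $Y$ be the surface that Lemma~\ref{ribbon} gives for this graph, and let $m\le2$ be the index of $H^+$ in $H$. The orbifold $Y/H^+$ has one end for each $H^+$-orbit of facial walks. Filling in the ends that come from closed walks, with cone points of the appropriate orders, gives an orbifold of Euler characteristic $m\chi$.

Give $Y/H^+$ a complex structure in which all ends are punctures, and lift it to $Y$. By Theorem~\ref{maskit} we may regard $H^+$ as a Kleinian group, and $Y$ as a subset of an invariant component $\Delta$ of its domain of discontinuity. Since $Y/H^+$ has finite conformal type, $\Delta/H^+$ is obtained from it by filling in some punctures, necessarily ones coming from closed walks. So $\Delta/H^+$ has Euler characteristic at most $m\chi<0$. Thus $H^+$ is non-elementary and $\Delta/H^+$ has area at least $-2\pi m\chi$. As $H^+$ can be generated by $m(r-1)+1$ elements, Theorem~\ref{bers} gives $-\chi\le2(r-1)$. Hence $d\le12r-6$.
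\end{proof}

A sketch $P$ is \emph{maximal} if no sketch that has the same group and contains all single edges of $P$ has larger valency. By Lemma~\ref{bound}, the single edges of any sketch with infinite group lie in a maximal sketch with the same group. Note that
\begin{equation}\label{max}
\parbox{0.86\textwidth}{if $P$ is maximal with group $H$, and $\alpha$ is an arc between vertices in $H$ such that $P\cup\Gamma\alpha$ is drawn in $X$, then the ends of $\alpha$ are equal or adjacent in $P$.}
\end{equation}

As there are no reflections, $\Gamma$ acts freely on the sides of edges. Call a facial walk of $P^\circ$, and each of its corners, \emph{uniform} if some $h\in H$ maps one of its edge-sides to the next. Such an $h$ fixes no vertex, so it shifts the walk by one step. The walk is then a cycle or a double ray, with vertices $h^ix$.

The \emph{diagonal} of a non-uniform corner $(a,x,b)$ is an arc from $a$ to $b$ running closely along its two edge-sides. These sides lie in different orbits, so the orbit of the diagonal can be added to the drawing. A drawn sketch is \emph{saturated} if $a$ and $b$ are equal or adjacent for every non-uniform corner $(a,x,b)$. By \eqref{max}, a maximal sketch is saturated in every drawing.

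\begin{lemma}\label{faces}
If $P$ is saturated and its group is infinite, then every facial walk of $P^\circ$ is uniform or a triangle.
\end{lemma}

\begin{proof}
Let $v_0,v_1,\dots$ be consecutive vertices of a non-uniform facial walk. Suppose $v_2=v_0$. Then the first two edges form a double, and the side of it containing the corner at $v_1$ contains no dart at $v_1$. This side is not a bigon, since bigons are uniform. So it contains $v_3$, which is therefore neither equal nor adjacent to $v_1$. This contradicts saturation.

Hence any three consecutive vertices are distinct and span a triangle. Complete the first two edges to a triangle, and consider its side containing the corner at $v_1$. If $v_3\ne v_0$, then $v_3$ lies in this side, and again cannot be adjacent to $v_1$. So $v_3=v_0$, and likewise $v_4=v_1$. The fourth edge of the walk must equal the first, since otherwise it would arrive at $v_1$ inside the corner $(v_0,v_1,v_2)$.
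\end{proof}

The next lemma is an equivariant version of the familiar removal of parallel edges from a triangulation by exchanging diagonals.

\begin{lemma}\label{doubles}
Let $P$ be a saturated sketch with large group $H$ and with a separating double. Then we can delete an orbit of doubles and add an orbit of diagonals so as to obtain a sketch $P'$ with group $H$ and larger valency. For every set $Z$ of two vertices, vertices joined by a path in $P-Z$ are also joined by a path in $P'-Z$.
\end{lemma}

\begin{proof}
Let $\{e,ge\}$ be a separating double with ends $x$ and $y=gx$. A uniform walk through $e$ would bound a bigon. So by Lemma~\ref{faces} the faces at $e$ are triangles $xya$ and $xyb$, with $a$ and $b$ on different sides of the double.

Suppose first that $b\ne ga$. Then $a,b,ga,gb$ are four distinct common neighbours of $x$ and $y$, and the edges joining them to $x$ and $y$ are not in $\Gamma e$. Thus deleting $\Gamma e$ changes neither the group nor the components of $P-Z$. It merges the two triangles into a quadrilateral. The stabiliser of this quadrilateral preserves $e$ and so is trivial, and we can add the orbit of the diagonal $ab$. Its label is new, since the double separates $a$ from $b$. For the same reason $x$ and $y$ are the only common neighbours of $a$ and $b$ in $P$. An involution exchanging $a$ and $b$ would therefore exchange $x$ and $y$, and would equal $g$, contrary to $b\ne ga$. So we have lost one label and gained two.

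Now suppose that $b=ga$ for every separating double; we derive a contradiction. The involution of every separating double then exchanges its sides. Let $T$ and $T'$ be the faces at $e$ and $ge$ on the side of $a$. Both have vertex set $\{x,y,a\}$. For each pair of these vertices, the corresponding edges of $T$ and $T'$ either coincide, or bound a bigon, or form a separating double. In the last case the other two faces at that double are translates of $T$ and $T'$. So the translates of $T$, $T'$ and these bigons form a set of faces closed under adjacency, and every edge of $P^\circ$ is a translate of an edge of $T$ or $T'$.

If neither $xa$ nor $ya$ gives a separating double, then $a$ is the only vertex of $P^\circ$ on its side, and $|H|=4$. Otherwise two of the three edges of $T$ are labelled by involutions, and these generate $H$. In neither case is $H$ large.
\end{proof}

In particular, a maximal sketch with large group has no separating double in any drawing. We now turn to the uniform double rays, where diagonals are not available.

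\begin{lemma}\label{twist}
Let $P$ be a maximal sketch with group $H$, drawn in $X$. Let $L$ be a uniform facial double ray of $P^\circ$ with shift $h$. Let $\alpha$ be an arc from a corner of $L$ at $x$ to a vertex $y\in H$ not on $L$, such that $P\cup\Gamma\alpha$ is drawn in $X$ and $\alpha$ is not inverted. Then $g:=yx^{-1}$ reverses orientation, and $g^2=h^{\pm1}$.
\end{lemma}

\begin{proof}
Take a thin invariant neighbourhood of $P$, and let $\lambda$ be its boundary line along $L$. It projects to a two-sided simple closed curve $c$ in $X/\Gamma$, disjoint from $P/\Gamma$. Applying the $k$th power of the Dehn twist about $c$ to the image of $\alpha$ gives another arc whose lifts can be added to $P$.

If the corner at which $\alpha$ ends is not a translate of the one at which it starts, then the twisted arcs have lifts joining $h^kx$ to $y$. They have infinitely many labels, contrary to \eqref{max}. So $g$ maps the first corner to the second, and the twisted arcs have lifts joining $h^kx$ to $gh^kx$. By \eqref{max} the elements $h^{-k}gh^k$ take finitely many values. Hence $g$ commutes with $h^n$ for some $n>0$.

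Thus $h^n$ translates both $\lambda$ and $\lambda':=g\lambda$, and we direct both lines accordingly. They are distinct because $y\notin L$. Together with the parts of the arcs $h^{nj}\alpha$, $j\in\Z$, that lie between them, they form a ladder disjoint from $P$. Each quadrilateral of this ladder has the connected graph $P^\circ$ on one side; call the other side a \emph{cell}.

Call the translates of $\alpha$ that cross $\lambda$ \emph{rungs}. They are the arcs $h^i\alpha$ and $h^ig^{-1}\alpha$, two at each corner of $L$, and all their ends lie in $H$. A rung entering a cell must therefore leave it again. Like $\alpha$, it crosses just two translates of $\lambda$, once each, so it leaves through $\lambda'$. In particular $g^{-1}\lambda=\lambda'$. So $g$ exchanges $\lambda$ and $\lambda'$ and permutes the rungs, which occur in the same order along both lines.

Since $g$ commutes with $h^n$, it preserves the directions of the lines. The cells lie to the left of one line and to the right of the other, so $g$ reverses orientation. Moreover $g$ shifts the sequence of rungs. It shifts it by one step, because $\alpha$ and $g\alpha$ share the corner at $y$, while $h$ shifts it by two steps. Rungs have trivial stabilisers, so $g^2=h^{\pm1}$.
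\end{proof}

\section{Removing separators}\label{sec sep}

We need three ways of modifying an admissible Cayley graph, possibly of infinite degree. We also use that an increasing union of admissible Cayley graphs has an admissible rotation. This follows by compactness, since $\rho$ and $\eps$ take values in $\{\pm1\}$ and each condition on them involves finitely many values.

\begin{lemma}\label{two}
Every sketch with large group is contained in a 2-connected admissible Cayley graph.
\end{lemma}

\begin{proof}
By Zorn's lemma, the sketch lies in a Cayley graph $G$ that has an admissible rotation and is maximal under inclusion with this property. Suppose $x$ is a cutvertex. Partition the darts at $x$ according to the components of $G-x$ they lead to. As there are at least three darts, we can find darts $xa$ and $xb$ in different classes whose edges lie in different orbits.

Define a new cyclic order at $x$ by listing the classes one after the other, each in its old cyclic order cut open at some place, so that $xa$ and $xb$ become consecutive. Transport it covariantly to the other vertices, keeping $\eps$. Rearranging the pieces at a cutvertex in this way preserves planarity, and a finite subgraph is affected by only finitely many such changes. So the new rotation is admissible.

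We can now add the orbit of the diagonal of $(a,x,b)$, since each edge-side is followed by at most one of its translates. As $a$ and $b$ are distinct and non-adjacent, this contradicts the choice of $G$.
\end{proof}

In the next two lemmas $G$ is a 2-connected admissible Cayley graph of degree at least 3, the set $Z=\{x,y\}$ separates $G$, and $A$ is a component of $G-Z$. The darts from $x$ into $A$ form an interval in the cyclic order at $x$. Indeed, any two of them lie on a cycle in $A\cup\{x\}$, and all other darts at $x$ that do not lead into $A$ lie on the same side of this cycle as $y$. The same holds at $y$. We call $Z$ \emph{uncrossed} if no translate of $Z$ meets two components of $G-Z$.

\begin{lemma}\label{band}
If $Z$ is uncrossed, then $G$ extends to an admissible multi-graph $G\cup\Gamma\alpha$ with the same character, where $\alpha$ is a non-inverted edge from $x$ to $y$ that leaves $x$ at a prescribed end of the interval of darts into $A$.
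\end{lemma}

\begin{proof}
In every sufficiently large finite 2-connected subgraph $K$ of $G$, the prescribed place lies in a face bounded by two $x$--$y$ paths, one through $A$ and one avoiding $A$. Draw $\alpha$ as a chord of this face. Enlarging $K$, do the same for any finitely many translates $\gamma\alpha$, $\gamma\in\Gamma$. Since $Z$ is uncrossed, no two chords in the same face have interlaced ends. So the chords can be drawn without crossings, and the resulting rotation is unique except for the order of parallel chords in one face. Up to this exception, uniqueness shows that these rotations fit together into a planar covariant rotation of $G\cup\Gamma\alpha$.

The exception persists as $K$ grows only if an involution $g$ exchanges $x$ and $y$, and $\alpha$ and $g\alpha$ always lie in the same face. Take $K$ to be $g$-invariant. If $\eps(g)=-1$, then $g$ reverses the boundary cycle of this face, and so fixes a vertex or inverts an edge. Both are excluded. So $\eps(g)=1$, and then either order of $\alpha$ and $g\alpha$ is $g$-invariant. We choose one and transport it by $\Gamma$.
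\end{proof}

For $\gamma\in\Gamma$ and a triple $\tau$ of darts at a vertex, put $\phi_\gamma(\tau)=-1$ if at least two of these darts belong to edges incident with $\gamma A$, and $\phi_\gamma(\tau)=1$ otherwise. Let
\[
\delta(\tau,\tau')=\prod_{\gamma\in\Gamma}\phi_\gamma(\tau)\phi_\gamma(\tau').
\]
The factor for $\gamma$ equals 1 unless $\gamma Z$ meets a fixed path between the vertices of $\tau$ and $\tau'$, so the product is finite.

\begin{lemma}\label{turn}
The graph $G$ has an admissible rotation with character $\eps'(g)=\eps(g)\delta(\tau,g\tau)$, where $\tau$ is any triple.
\end{lemma}

\begin{proof}
Multiplying any planar rotation of $G$ by $\phi_\gamma$ reverses the cyclic orders inside $\gamma A$ and the two intervals of darts from $\gamma Z$ into $\gamma A$. This is Whitney's operation of turning over one side of a 2-separation, and it preserves planarity. Fix a triple $\tau_0$ and put $\rho'(\tau)=\rho(\tau)\delta(\tau_0,\tau)$. On each finite subgraph, $\rho'$ agrees up to a global sign with the result of finitely many such operations. So $\rho'$ is a planar rotation.

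The function $\delta$ is $\Gamma$-invariant and satisfies $\delta(\tau,\tau')\delta(\tau',\tau'')=\delta(\tau,\tau'')$. Hence $\delta(\tau,g\tau)$ does not depend on $\tau$ and is multiplicative in $g$, and $\rho'$ is covariant with character $\eps'$. If $g$ is an involution, then the factors of $\delta(\tau,g\tau)$ indexed by $\gamma$ and $g\gamma$ are equal, so $\eps'(g)=\eps(g)$. Thus $\rho'$ is admissible.
\end{proof}

\begin{proposition}\label{key}
Let $P$ be a maximal sketch with large group $H$, and let $G\supseteq P$ be a 2-connected admissible Cayley graph. Then for every set $Z\subseteq H$ of two vertices, $H\setminus Z$ lies in one component of $G-Z$.
\end{proposition}

\begin{proof}
Suppose not, and choose a counterexample $Z=\{x,y\}$ for which the distance from $x$ to $y$ in $P^\circ$ is smallest. Colour the vertices outside $Z$ by their components in $G-Z$.

\smallskip\emph{Step 1: $Z$ is uncrossed.} We use the standard analysis of crossing 2-separations, as in \cite{Tutte}. Suppose the vertices $x',y'$ of $\gamma Z$ have different colours. Every component of $G-\gamma Z$ contains the interior of an $x'$--$y'$ path, and so meets $Z$. Thus $\gamma Z$ separates $x$ from $y$. A shortest $x$--$y$ path in $P^\circ$ therefore passes through $x'$, say.

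Let $A$ be the component of $G-Z$ containing $x'$. No component of $A-x'$ is adjacent to both $x$ and $y$. If such a component met $H$, then $\{x,x'\}$ or $\{x',y\}$ would be a counterexample with smaller distance. So $x$ and $y$ are the only neighbours of $x'$ in $P$, which is impossible as $H$ is large.

\smallskip\emph{Step 2: after exchanging $x$ and $y$ if necessary, $P$ has a corner $(a,x,b)$ in which $a$ and $b$ have different colours.} As $P$ has no separating double, the darts from $x$ to $y$ are consecutive in $P$. So such a corner exists if $x$ has neighbours of two colours in $P$, and similarly for $y$.

Otherwise $x$ sees only one colour and $y$ sees only another. Then $x$ and $y$ are adjacent in $P$ and have no common neighbour there. By saturation, both corners $(a,x,y)$ with $a\ne y$ are uniform. In both of them the dart $xa$ has label $y^{-1}x$, which is not an involution since $a\neq y$. So these two darts coincide and $x$ has degree 2 in $P$, a contradiction.

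\smallskip\emph{Step 3: $g:=yx^{-1}$ satisfies $\eps(g)=-1$.} By saturation, the corner $(a,x,b)$ lies on a uniform facial walk $L$, with shift $h$ say, where $a=h^{-1}x$ and $b=hx$. Suppose $y\in L$. By symmetry we may assume that $y=h^jx$, with $j\ge2$ least. Then $h^{j-1}x$ has the colour of $b$, so $h^{-1}Z=\{a,h^{j-1}x\}$ contradicts Step~1. Hence $y\notin L$. It follows that $L$ is a double ray, since otherwise $L-x$ would join $a$ to $b$.

One end of the interval of darts from $x$ into the component of $a$ lies within our corner. Add an edge $\alpha$ there by Lemma~\ref{band}, and draw $P\cup\Gamma\alpha$ using Lemma~\ref{ribbon}. Lemma~\ref{twist} gives $\eps(g)=-1$ and $g^2=h^{\pm1}$. In the orientation-preserving case this is already a contradiction.

\smallskip\emph{Step 4: changing the character.} Put $x_i=g^ix$, so that $Z=\{x_0,x_1\}$ and $\{a,b\}=\{x_{-2},x_2\}$. In $P$, each $x_i$ is adjacent to $x_{i+2}$, and also to $x_{i+1}$ by \eqref{max}. So the component $A$ of $G-Z$ containing $x_2$ contains $x_i$ exactly when $i\ge2$.

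Define $\delta$ using this $A$, and let $\tau$ be a triple at $x$. If $\gamma\notin\gen g$, then $\gamma Z$ avoids the adjacent vertices $x_0$ and $x_1$, so $\phi_\gamma(\tau)=\phi_\gamma(g\tau)$. Therefore
\[
\delta(\tau,g\tau)=\prod_{i\in\Z}\phi_{g^i}(\tau)\,\phi_{g^{i-1}}(\tau)=-1,
\]
because $\phi_{g^i}(\tau)$ is $1$ for $i\gg0$ and $-1$ for $i\ll0$. By Lemma~\ref{turn}, $G$ has an admissible rotation with $\eps'(g)=1$. But Steps~2 and~3 apply to every admissible rotation of $G$, and give $\eps'(g)=-1$. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}\label{sec proof}

The implication \ref{b}~$\to$~\ref{a} follows from Whitney's theorem and Lemma~\ref{ribbon}. We prove the converse and the additional statements.

\subsection{Finitely generated groups}

The Cayley graph of $\Z$ with labels $\pm1,\pm2,\pm3$ is the quotient of the triangular lattice on $\Z^2$ by the translation $(2,-1)$. It is a simple 3-connected triangulation of the annulus, of degree 6. The infinite dihedral group generated by $n\mapsto n+2$ and $n\mapsto1-n$ also acts regularly on its vertices. Both groups preserve orientation. So we may assume that $\Gamma$ is large.

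Let $G$ be a sketch with group $\Gamma$ of largest possible valency. By Lemma~\ref{bound} this valency is at most $12r-6$. No admissible Cayley graph properly contains $G$. Hence $G$ is 2-connected by Lemma~\ref{two}, and 3-connected by Proposition~\ref{key}. Every double bounds a bigon, and by collapsing these we may assume that $G$ is simple. By Lemma~\ref{faces}, it only remains to show that $G$ has no uniform facial double ray $L$.

Draw $G$ in a co-compact surface $X$ by Theorem~\ref{cocompact}. A reflection of $X$ would exchange the two sides of its fixed set, so it would fix a point of the connected graph $G$ and invert an edge. As $G$ is admissible, there are no reflections. By Lemma~\ref{extend}, $G$ extends to a locally finite admissible multi-graph $\hat G$ with finite faces.

By the choice of $G$, each new edge of $\hat G$ is a loop or is parallel to an edge of $G$. As $G$ is 3-connected, one side of the resulting cycle of length 1 or 2 contains no vertex, and hence no edge of $G$. So a new edge that starts in a corner of $L$ either returns to that corner, or runs along one edge of $L$ to a neighbouring corner. The outermost such edges, together with the edges of $L$ not covered by them, form an infinite facial walk of $\hat G$. This is a contradiction. Thus all facial walks of $G$ are cycles, and they bound discs tiling $X$.\qed

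\medskip\noindent\textbf{Remark.} The bound $12r-6$ is attained for the free group of rank $r$ in the orientation-preserving case. Here $G/\Gamma$ is a one-vertex triangulation of a closed orientable surface, so $G$ has degree $12p-6$ where $p$ is the genus. The fundamental group of this surface maps onto $\Gamma$, so $p\ge r$.

\subsection{Infinitely generated groups}

Now suppose that $\Gamma$ is not finitely generated.

\begin{lemma}\label{step}
Let $P$ be a simple sketch, let $Z$ be a set of two vertices, and let $v,v'\in\Gamma\setminus Z$. Then $P$ is contained in a simple sketch that has a $v$--$v'$ path avoiding $Z$.
\end{lemma}

\begin{proof}
Call a sketch \emph{good} if it contains $P$ and has such a path.

\smallskip\emph{Step 1: there is a good sketch.} The sketch $P$ lies in an admissible Cayley graph. By Corollary~\ref{elementary}, adding finitely many orbits of edges of this graph gives a sketch whose group $H$ is large and contains $Z\cup\{v,v'\}$. Since all edges of $P$ are single, $P$ lies in a maximal sketch with group $H$. By Lemma~\ref{two} and Proposition~\ref{key}, this lies in an admissible Cayley graph with a $v$--$v'$ path avoiding $Z$. Adding the orbits of the edges of this path gives a good sketch $P_1$ whose group contains $H$. Draw $P_1$ in a surface $X$.

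\smallskip\emph{Step 2: removing separating doubles.} The orbifold $O=X/\Gamma$ is a surface with cone points. Choose a compact connected subsurface $Y_0$ containing $P_1/\Gamma$ in its interior, with no cone point on its boundary. Adding bands to $Y_0$, we may assume that each component $R$ of $O\setminus Y_0$ is bounded by a single curve. Call $R$ \emph{rich} if the stabiliser of a component of its preimage in $X$ is not finitely generated.

Let $Y$ be the union of $Y_0$ and the components that are not rich. Let $\tilde Y$ be the component of the preimage of $Y$ containing the identity vertex, and let $K\ge H$ be its stabiliser. The vertices in $\tilde Y$ are exactly the elements of $K$, and $K$ is finitely generated by van Kampen's theorem.

By Lemma~\ref{extend}, applied to the action of $K$ on the interior of $\tilde Y$, some good sketch with group $K$ can be drawn in the preimage of the interior of $Y$. By Lemma~\ref{bound} there is such a sketch $P_2$ of largest valency. Diagonals can be drawn arbitrarily close to $P_2$. So $P_2$ is saturated, and by Lemma~\ref{doubles} each double of $P_2^\circ$ bounds a bigon. A bigon contains no vertex in $K$, but it may contain other vertices.

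\smallskip\emph{Step 3: bigons containing vertices.} Consider a double joining $1$ to an involution $g$, and suppose its bigon $B$ contains a vertex. We claim that we can add the orbits of two edges forming a path from $1$ to $g$ through a vertex in $B$, with neither label an involution.

A path in $B$ from the corner at $1$ to a vertex in $B$ must leave $\tilde Y$, and when it first does so it enters a lift of a rich component $R$. So the image of $B\cap\tilde Y$ contains an arc from the image of this corner to $\partial R$. The fundamental group of $R$ minus its cone points, based at the end of this arc, has generators any finitely many of which are represented by simple loops meeting only at the base point; to see this, collapse a spanning tree in a spine. Extend these loops along the arc, so that they start and end in our corner. Their labels form a set $T\subseteq\Gamma$ such that $\gen T$ is not finitely generated.

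Given a simple loop at this corner with label $c$, we can add it together with the diagonal of a corner between it and the double. This gives a path from $1$ to $g$ with labels $c$ and $gc^{\pm1}$, up to inversion. So the claim holds unless
\begin{equation}\label{bad}
c^2=1\quad\text{or}\quad(gc)^2=1
\end{equation}
for every such loop. Suppose this is the case.

Put $u_1=1$. As $T$ is infinite, we can choose $u_2,u_3\in T$ so that the three finite sets $W_i=\gen g\{u_i,u_i^{-1}\}\gen g$ are disjoint. Let $t\in T\setminus\{u_2,u_3\}$. For $i=2,3$, when the loops $u_i$ and $t$ are drawn in our corner, some dart of one is next to a dart of the other. The corresponding diagonal is a simple loop with label $u_i^{\pm1}t^{\pm1}$. Apply \eqref{bad} to these two loops and to $t$ itself. After inverting and conjugating, we obtain $w_i\in W_i$ with $(w_it)^2=1$ for $i=1,2,3$.

Two of these three distinct elements, say $w$ and $w'$, have the same effect on orientation. Then $z=w'w^{-1}$ is a non-trivial element of $\Gamma^+$. From $(wt)^2=(zwt)^2=1$ we see that $wt$ conjugates $z$ to $z^{-1}$, so $t\in w^{-1}N(z)$. Thus $T$ is covered by finitely many cosets of groups of the form $N(z)$. By Corollary~\ref{elementary}, any subset of such a coset generates a finitely generated group. So $\gen T$ is finitely generated. This contradiction proves the claim.

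For doubles in different orbits the sets $B\cap\tilde Y$ have disjoint images in $Y$, and each $R$ is attached to $Y$ along one curve. So we can add these paths for all orbits of such doubles at once. We then delete these doubles, and reduce the graph if some new labels coincide. The middle vertex of each new path replacing a double of $P_2^\circ$ lies outside $K$, hence outside $Z$. The resulting sketch is therefore good.

\smallskip\emph{Step 4: empty bigons.} Every remaining double has a side containing no vertex at all. Replace these sides, equivariantly, by discs on which the corresponding involutions act as half-turns. This gives another planar action without reflections. Replace each double by a single edge through the centre of its disc. We obtain a simple good sketch.
\end{proof}

Enumerate all triples $(Z,v,v')$ as in Lemma~\ref{step}, and apply the lemma to each in turn, starting from the sketch without edges. The union $G$ of the resulting increasing sequence of simple sketches is a simple 3-connected Cayley graph of $\Gamma$. Each sketch in the sequence has a planar covariant rotation in which the elements inverting edges have character 1. By compactness, so does $G$. In the orientation-preserving case all these characters are trivial, and hence so is that of $G$. This completes the proof of Theorem~\ref{main}.\qed

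\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{maskit}, a group has an orientation-preserving planar action if and only if it is isomorphic to a function group. So (i) follows from Theorem~\ref{main} and Lemma~\ref{ribbon}. Reflections and elements inverting an edge are involutions, which gives (ii). For (iii), in the torsion-free case all faces in Theorem~\ref{main} are triangles. Conversely, a simple graph triangulating a planar surface is 3-connected, so (ii) applies.
\end{proof}

\section{Groups with reflections}\label{sec refl}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $s$ generate the first factor of $\Gamma=\Gamma_k$. Take $k$ pairs of perpendicular geodesics in the Poincar\'e disc, with different pairs far apart. The inversions in the corresponding circles generate a discrete group isomorphic to $V_1*\dots*V_k$, whose limit set is a Cantor subset of the unit circle. Letting $s$ act as the inversion in the unit circle gives a planar action of $\Gamma$ on the complement of the limit set.

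Now let $G$ be a locally finite Cayley multi-graph of $\Gamma$ with a covariant embedding, and with fewer than $k$ edges between $1$ and $s$. We show that $G$ has an infinite facial path and is not 3-connected. Draw $G$ in a co-compact surface $X$ by Theorem~\ref{cocompact}, and extend the action to the Freudenthal compactification $\BS^2$ of $X$.

The surface $X$ has infinitely many ends, as $\Gamma$ does. Being central, $s$ moves all vertices a bounded distance in $G$, so it fixes every end. Hence $s$ is a reflection of $\BS^2$, and its fixed circle $\Sigma$ contains all ends and is $\Gamma$-invariant. Call the components of $\Sigma\cap X$ \emph{lines}. Let $D$ be one of the open discs bounded by $\Sigma$, and $W$ its stabiliser. Then $\Gamma=\gen s\times W$, and we may identify $W$ with $V_1*\dots*V_k$. We claim that
\begin{equation}\label{lines}
\text{there are at least $k$ orbits of lines.}
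\end{equation}

The group $\gen s\times V_i\cong\Z_2^3$ is conjugate to the group of diagonal matrices in $O(3)$. So $V_i$ contains two reflections, each of which reverses $\Sigma$ and fixes two of its points. This gives $2k$ pairwise non-conjugate reflections in $W$. Let $q$ be one of them, and let $C\subseteq X$ be compact with $\Gamma C=X$. If $q$ fixes a point of $\gamma C$, then $\gamma^{-1}q\gamma$ is one of the finitely many elements fixing a point of $C$. As the centraliser of $q$ is finite, there are only finitely many such $\gamma$. So the fixed set of $q$ in $X$ is compact. It is also a non-empty open subset of the fixed circle of $q$, and hence is the whole circle. Therefore $q$ fixes a point of some line, and preserves that line.

On the other hand, the stabiliser in $W$ of a line acts on it faithfully and properly discontinuously. So it is trivial, $\Z_2$, $\Z$ or infinite dihedral, and has at most two conjugacy classes of involutions. Each orbit of lines thus accounts for at most two of our $2k$ reflections. This proves \eqref{lines}.

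The graph $G$ meets $\Sigma$ exactly in the midpoints of the edges inverted by $s$, and there are fewer than $k$ orbits of these. By \eqref{lines}, some line $\ell$ is disjoint from $G$. The face containing $\ell$ is not relatively compact in $X$. A face bounded by a closed walk is relatively compact, because it contains no vertex and the action is co-compact. So $G$ has an infinite facial walk, and this contains an infinite path by local finiteness.

Next, join $\ell$ to a vertex $v$ by an arc whose interior lies in $D\setminus G$. As $G$ is connected, it meets $\Sigma$. Since $s$ is central, it follows that $v$ is joined to $sv$ by an edge inverted by $s$. This edge, our arc and the image of the arc under $s$ form a simple closed curve in $X$. It crosses $\Sigma$ in two different lines. So both its sides contain ends, and hence vertices. Thus $\{v,sv\}$ separates $G$.

Finally, suppose $\Gamma$ has a 3-connected planar Cayley graph, which we may take to be simple. Choose a finite generating set $S$ among its labels. For each $\gamma\ne1$ of word length at most 3 with respect to $S$, choose three internally disjoint paths from $1$ to $\gamma$. The translates of these paths form a locally finite simple planar Cayley graph. It is 3-connected: if two vertices are deleted from a path labelled by $S$, then successive remaining vertices are at $S$-distance at most 3, and one of the three paths between them survives. By Whitney's theorem its embedding is covariant. This contradicts what we have just proved, since $k\ge2$.
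\end{proof}

\end{document}
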